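\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gm}{\mathsf{G}_{\mathrm m}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Mat}{\mathsf{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[On pro-isomorphic zeta functions]{On functional equations, degrees and uniformity of pro-isomorphic zeta functions}
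\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all local pro-isomorphic zeta functions of a class-two nilpotent group, and more generally of a naturally graded Lie lattice, satisfy a functional equation with an explicit symmetry factor. For every graded Lie lattice we determine the degree of almost all local factors: it is minus the least weight of a grading over $\Q_p$. This settles a conjecture of Berman, Klopsch and Onn. Its first assertion is false in general, and its second is true for gradings over $\Q$. For the $D^*$-groups associated to $t^m$, previously treated for $m\le 3$, we find the abscissa of convergence for every $m$. We also show that their pro-isomorphic zeta functions are not uniform for $m\ge5$ and not finitely uniform for $m\ge 7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting the scene}
For a finitely generated torsion-free nilpotent group $\Gamma$, let $a_n^\wedge(\Gamma)$ count the subgroups of index $n$ that have the same profinite completion as $\Gamma$, up to isomorphism. Grunewald, Segal and Smith~\cite{GSS} introduced the \emph{pro-isomorphic zeta function}
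\[
\zeta^\wedge_\Gamma(s)=\sum_{n\ge1}a_n^\wedge(\Gamma)n^{-s}=\prod_p\zeta^\wedge_{\Gamma,p}(s)
\]
and showed that its Euler factors are rational in $p^{-s}$. They attached to $\Gamma$ a nilpotent $\Z$-Lie lattice $L$ such that, for almost all $p$, the factor at $p$ equals the series $\zeta^\wedge_{L,p}(s)$ counting the Lie sublattices of $\Z_p\otimes L$ isomorphic to $\Z_p\otimes L$. In class two no prime has to be excluded~\cite[Prop.~3.1]{BKO}. The zeta function is \emph{finitely uniform} if finitely many $W_i\in\Q(X,Y)$ exist such that almost every factor is one of the $W_i(p,p^{-s})$. It is \emph{uniform} if one $W_i$ suffices.

The local factors are integrals over the automorphism group of $L$. Functional equations for such integrals were obtained from the $p$-adic Bruhat decomposition by Igusa~\cite{Ig}, du Sautoy and Lubotzky~\cite{dSL}, Berman~\cite{Be} and, for quasi-split reductive groups, du Sautoy~\cite{dS26}. All these results put restrictions on the group and its representation. Berman and Klopsch~\cite{BK} found a lattice of class four without functional equations.

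Berman, Klopsch and Onn~\cite{BKO} studied the class-two groups $\Gamma_{t^m}$ whose Lie lattices have a basis $x_1,\dots,x_m,y_1,\dots,y_m,z_1,z_2$, with non-zero brackets
\begin{equation}\label{eq:L}
[x_i,y_i]=z_1\quad(1\le i\le m),\qquad [x_i,y_{i+1}]=z_2\quad(1\le i<m).
\end{equation}
They computed the local factors for $m=2,3$ and found them to be uniform, with symmetry factors $-p^{21-8s}$ and $-p^{32-10s}$. For $m=3$ the general theory does not apply. They left the abscissa of convergence for $m\ge4$ open, and they proposed a conjecture on degrees which we recall below. Further families were computed in \cite{BKO18,BGS,MS}. The existence of functional equations in class two is recorded as open in \cite[Rem.~1.3]{MS}. So is the existence of a pro-isomorphic zeta function that is not finitely uniform, in \cite[\S1.1]{BGS}.

\subsection{Main results}
A \emph{grading} of a Lie algebra or Lie lattice $\mathfrak L$ is a decomposition $\mathfrak L=\bigoplus_{i\ge1}\mathfrak L_i$ with $[\mathfrak L_i,\mathfrak L_j]\subseteq\mathfrak L_{i+j}$. Its \emph{weight} is $\sum_i i\operatorname{rk}\mathfrak L_i$, and $\wt(\mathfrak L)$ denotes the least weight of a grading. A Lie algebra is \emph{naturally graded} if it has a grading for which $\mathfrak L_1$ generates it. Every class-two nilpotent Lie algebra is naturally graded.

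Let $\G$ be the identity component of the automorphism group of $L_\Q=\Q\otimes L$. Write $u$ for the dimension of a maximal unipotent subgroup of $\G_{\overline\Q}$, and $r_p$ for the $\Q_p$-rank of $\G$. The operation $p\to p^{-1}$ is understood as in \cite{DM,Vo}, that is, Frobenius eigenvalues are inverted together with $p$; see Section~\ref{sec:inv}. For a uniform zeta function it is the substitution $W(X,Y)\mapsto W(X^{-1},Y^{-1})$.

\begin{theorem}\label{thm:FE}
Let $L$ be a nilpotent $\Z$-Lie lattice such that $L_\Q$ is naturally graded, and let $\Der_j$ be the space of derivations of $L_\Q$ of degree $j$. For almost all primes $p$,
\[
\zeta^\wedge_{L,p}(s)\big|_{p\to p^{-1}}=(-1)^{r_p}p^{a-bs}\,\zeta^\wedge_{L,p}(s),
\]
where $a=u+\sum_j j\dim\Der_j$ and $b=\sum_{i\ge1}\dim\gamma_i(L_\Q)$.
\end{theorem}

\begin{corollary}\label{cor:two}
Let $\Gamma$ be a finitely generated torsion-free class-two nilpotent group, and let $d,d'$ be the Hirsch lengths of $\Gamma,[\Gamma,\Gamma]$. For almost all $p$, the factor $\zeta^\wedge_{\Gamma,p}(s)$ satisfies a functional equation with symmetry factor
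\[
(-1)^{r_p}p^{\,u+d'(d-d')-(d+d')s}.
\]
For $\Gamma_{t^m}$ with $m\ge2$, the symmetry factor is $-p^{11m-1-(2m+4)s}$.
\end{corollary}

The \emph{degree} of a rational function in $p^{-s}$ is the degree of its numerator minus that of its denominator. For a lattice $L$ admitting a grading, \cite[Conj.~1.8]{BKO} makes two assertions; we make the sign of the degree explicit.
\begin{itemize}
\item[(C1)] For almost all $p$, the degree of $\zeta^\wedge_{L,p}(s)$ is $-\wt(L)$.
\item[(C2)] Suppose that the zeta function is finitely uniform and that almost all factors $W_i(p,p^{-s})$ satisfy functional equations with symmetry factors $\pm p^{a(p)-b(p)s}$. Then $b(p)=\wt(L)$ for almost all $p$.
\end{itemize}
Almost all local factors depend only on $L_\Q$, whereas $\wt(L)$ does not (Remark~\ref{rem:lattice}). We therefore read $\wt(L)$ as $\wt(L_\Q)$ in both assertions.

\begin{theorem}\label{thm:deg}
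Let $L$ be a nilpotent $\Z$-Lie lattice such that $L_\Q$ admits a grading. For almost all primes $p$, the degree of $\zeta^\wedge_{L,p}(s)$ is $-\wt(L_{\Q_p})$.
\end{theorem}

\begin{corollary}\label{cor:conj}
Assertion \textup{(C2)} is true. Assertion \textup{(C1)} is true if $L_\Q$ is naturally graded or $\G$ has a $\Q$-split maximal torus. However, there is a graded Lie lattice of rank $14$ and class three for which \textup{(C1)} fails at almost every prime, whether gradings are taken over $\Z$ or over $\Q$.
\end{corollary}

The remaining results concern the groups $\Gamma_{t^m}$. For $m=2,3$ the abscissae of convergence are $3$ and $10/3$, by \cite{BKO}.

\begin{theorem}\label{thm:abs}
For $m\ge4$, the zeta function $\zeta^\wedge_{\Gamma_{t^m}}(s)$ has abscissa of convergence
\[
\alpha_m=\frac{(m-1)(11m-4)}{2(m^2+m-3)}.
\]
It continues meromorphically to a larger half-plane, in which its only pole is a simple one at $\alpha_m$. Hence $\sum_{n\le N}a_n^\wedge(\Gamma_{t^m})\sim c_mN^{\alpha_m}$ for some $c_m>0$.
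\end{theorem}

\begin{theorem}\label{thm:nonuni}
The zeta function $\zeta^\wedge_{\Gamma_{t^m}}(s)$ is not uniform for $m\ge5$, and it is not finitely uniform for $m\ge7$.
\end{theorem}

Thus the functional equations of \cite{BKO} extend to all $m$, but their uniformity does not. For subgroup and normal subgroup zeta functions, the failure of finite uniformity is due to du Sautoy~\cite{dS01}. We do not decide uniformity for $m=4$, or finite uniformity for $m\in\{4,5,6\}$. Nor do we identify the exceptional primes in Theorems~\ref{thm:FE} and~\ref{thm:deg}.

\subsection{Layout of the paper}
In Section~\ref{sec:rec} we apply the method of Denef and Meuser~\cite{DM}, brought into subgroup growth by Voll~\cite{Vo}, to the closure of $\G$ in $\End(L_\Q)$. This gives a reciprocity law for all graded lattices, and Theorem~\ref{thm:FE} follows. In Section~\ref{sec:deg} we combine this law with a congruence modulo $p-1$ to obtain the degree. Sections~\ref{sec:abs} and~\ref{sec:non} prove Theorems~\ref{thm:abs} and~\ref{thm:nonuni}.

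\subsection{Basic notation}
We write $L_K=K\otimes L$, and automorphisms act on the left. The letter $\OO$ denotes a complete discrete valuation ring, with valuation $v$, uniformiser $\pi$ and field of fractions $F$. Unless stated otherwise, its residue field is $\F_q$ with $q=p^f$; the case $\OO=\F_q[[\pi]]$ is allowed.

\section{A reciprocity law for local pro-isomorphic zeta functions}\label{sec:rec}

In Sections~\ref{sec:rec} and~\ref{sec:deg} we assume that $L_\Q$ admits a grading. Gradings of $L_K$ correspond to \emph{positive} cocharacters $\xi$ of $\G_K$, namely those whose weights on $L_K$ are all positive. For any cocharacter, $\wt(\xi)$ is the sum of its weights, counted with multiplicity. We fix a positive cocharacter $\lambda$ over $\Q$ and put $D=\dim\G$.

\subsection{A formula of Denef type}
We discard finitely many primes so that $\G$, a Levi decomposition of $\G$, and $\lambda$ spread out smoothly, with connected fibres, over the remaining ones. We call these primes \emph{good}; finitely many more will be discarded as we go.

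For good $p$ the Levi factor is quasi-split over $\Z_p$. So $\G_{\Z_p}$ has a Borel subgroup $\mathbf B=\mathbf N\rtimes\mathbf T$, with $\dim\mathbf N=u$. The maximal split subtorus $\mathbf S$ of $\mathbf T$ is a maximal split torus of $\G_{\Q_p}$, and has dimension $r_p$.

Consider the lattices $M=gL_\OO$ with $g\in\G(F)$, and put
\[
Z_\OO(Y)=\sum_{M\subseteq L_\OO}Y^{\operatorname{length}(L_\OO/M)},\qquad
Z^\flat_\OO(Y)=\sum_{M\subseteq\pi L_\OO}Y^{\operatorname{length}(L_\OO/M)}.
\]
For almost all $p$, every automorphism of $L_{\Q_p}$ lies in $\G(\Q_p)\operatorname{Aut}(L_{\Z_p})$; see \cite[Prop.~2.1]{dSL}. Hence $\zeta^\wedge_{L,p}(s)=Z_{\Z_p}(p^{-s})$.

Let $\omega$ be a left-invariant top form on $\G$ that vanishes nowhere modulo good primes. The left Haar measure giving $\G(\OO)$ mass $1$ is $q^D|\G(\F_q)|^{-1}|\omega|$. Therefore
\begin{equation}\label{eq:int}
|\G(\F_q)|\,Z_\OO(q^{-s})=q^D\int_{\G(F)\cap\End(L_\OO)}|\det g|^s\,|\omega|.
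\end{equation}
The same holds for $Z_\OO^\flat$, with $\pi\End(L_\OO)$ in place of $\End(L_\OO)$.

Let $\overline\G$ be the Zariski closure of $\G$ in $\End(L_\Q)$, so that $\G$ is the open subset where $\det\ne0$. The group $\Gm$ acts on $\overline\G$ by left multiplication through $\lambda$. By functorial resolution and principalisation~\cite[Ch.~3]{Ko}, there is a projective $\Gm$-equivariant morphism $h\colon\widetilde\G\to\overline\G$ with the following properties. The variety $\widetilde\G$ is smooth, $h$ is an isomorphism over $\G$, and the complement of $\G$ is a simple normal crossings divisor with smooth $\Q$-irreducible components $E_i$. Write
\[
\operatorname{div}(\det\circ h)=\sum_i N_iE_i,\qquad \operatorname{div}(h^*\omega)=\sum_i(\nu_i-1)E_i,
\]
where $N_i\ge1$ and $\nu_i\in\Z$. All of this persists over $\Z_p$ for good $p$. Put $E_I=\bigcap_{i\in I}E_i$, with $E_\varnothing=\widetilde\G$, and $E_I^\flat=E_I\cap h^{-1}(0)$. The following is Denef's computation~\cite{De} in our setting.

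\begin{proposition}\label{pro:denef}
For good $p$, and with $x_i=q^{-\nu_i}Y^{N_i}$,
\begin{equation}\label{eq:denef}
|\G(\F_q)|\,Z_\OO(Y)=\sum_I|E_I(\F_q)|\prod_{i\in I}\frac{qx_i-1}{1-x_i}.
\end{equation}
The same formula holds for $Z^\flat_\OO$, with $E_I^\flat$ in place of $E_I$. In particular, $Z_\OO$ and $Z^\flat_\OO$ depend only on $q$.
\end{proposition}

\begin{proof}
Since $h$ is proper, the domain in \eqref{eq:int} is $\widetilde\G(\OO)$ up to a null set. The domain for $Z^\flat_\OO$ consists of the points that reduce into $h^{-1}(0)$.

Let $y\in\widetilde\G(\F_q)$ and $J=\{i\mid y\in E_i\}$. The fibre of reduction above $y$ has coordinates in $(\pi\OO)^D$ in which the integrand is $\prod_{i\in J}|y_i|^{N_is+\nu_i-1}$. So it contributes
\[
\prod_{i\in J}\frac{(q-1)x_i}{1-x_i}=\prod_{i\in J}\Big(1+\frac{qx_i-1}{1-x_i}\Big)
\]
to the right-hand side of \eqref{eq:int}. Expand the product and sum over $y$.
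\end{proof}

\subsection{Inverting the prime}\label{sec:inv}
An \emph{exponential sum} is a function on $\Z$ of the form $f\mapsto\sum_j c_j\beta_j^f$, with finitely many terms and $\beta_j\in\mathbb C^\times$. By the Vandermonde determinant, an exponential sum that vanishes at the positive members of an arithmetic progression vanishes on the whole progression. For a variety $X$ over $\F_p$, let $[X]_f$ be the unique exponential sum that equals $|X(\F_{p^f})|$ for $f\ge1$. If $X$ is smooth and projective of pure dimension $n$, Poincar\'e duality gives $[X]_{-f}=p^{-nf}[X]_f$.

For $f\in\Z$, let $P(f,Y)$ be the right-hand side of \eqref{eq:denef} with $q=p^f$ and with $[E_I]_f$ in place of $|E_I(\F_q)|$. Define $P^\flat(f,Y)$ likewise. The Taylor coefficients of these functions at $Y=0$ are exponential sums in $f$, so $P$ and $P^\flat$ do not depend on the resolution. We set
\[
\zeta^\wedge_{L,p}(s)\big|_{p\to p^{-1}}=P(-1,p^{s})/[\G]_{-1}.
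\]
For the agreement with formal substitution in the uniform case, see \cite{Ro}.

The next lemma is a standard consequence of the Bia\l ynicki-Birula decomposition.

\begin{lemma}\label{lem:BB}
Let $X$ be a smooth quasi-projective $\Gm$-variety over $\F_p$ of pure dimension $n$. Let $h$ be a proper equivariant map from $X$ to a representation of $\Gm$ with positive weights. Then $[X]_{-f}=p^{-nf}[h^{-1}(0)]_f$ for all $f\in\Z$.
\end{lemma}

\begin{proof}
By properness, $\lim_{\tau\to0}\tau x$ exists for every $x$, and $\lim_{\tau\to\infty}\tau x$ exists precisely when $h(x)=0$. The fixed locus is smooth. It lies in $h^{-1}(0)$ and is therefore projective.

Let $C$ be a connected component of the fixed locus, and let $n_C^+,n_C^-$ be the numbers of positive and negative weights on its normal bundle. By \cite{BB,He}, the points whose limit at $0$ lies in $C$ form an affine space bundle of rank $n_C^+$ over $C$. The same holds at $\infty$, with rank $n_C^-$. Thus
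\[
[X]_f=\sum_C p^{fn_C^+}[C]_f,\qquad [h^{-1}(0)]_f=\sum_C p^{fn_C^-}[C]_f.
\]
Now use Poincar\'e duality for $C$ and the relation $n_C^++n_C^-+\dim C=n$.
\end{proof}

\begin{theorem}\label{thm:rec}
For good $p$ and all $f\in\Z$,
\begin{equation}\label{eq:rec}
P(-f,Y^{-1})=p^{-Df}P^\flat(f,Y).
\end{equation}
Consequently $\zeta^\wedge_{L,p}(s)\big|_{p\to p^{-1}}=(-1)^{r_p}p^{u}\,Z^\flat_{\Z_p}(p^{-s})$.
\end{theorem}

\begin{proof}
Inverting $q$ and $Y$ multiplies each factor $(qx_i-1)/(1-x_i)$ by $q^{-1}$. Each $E_I$ is $\Gm$-stable, and is either empty or smooth of pure dimension $D-|I|$. So Lemma~\ref{lem:BB} gives $[E_I]_{-f}=q^{|I|-D}[E_I^\flat]_f$. This proves \eqref{eq:rec}.

By Lang's theorem, $[\G]_f=q^u[\mathbf T]_f[\G/\mathbf B]_f$. Here $[\mathbf T]_f=\prod_j(q-\epsilon_j^f)$, where the $\epsilon_j$ are the eigenvalues of Frobenius on the cocharacter lattice of $\mathbf T$. These roots of unity are closed under inversion, and exactly $r_p$ of them equal $1$. Hence $\prod_j(-\epsilon_j)=(-1)^{r_p}$. Since $\G/\mathbf B$ is smooth and projective of dimension $D-u-\dim\mathbf T$, we obtain
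\[
[\G]_{-1}=(-1)^{r_p}p^{-D-u}[\G]_1.
\]
The second claim is now the case $f=1$ of \eqref{eq:rec}.
\end{proof}

\subsection{Naturally graded Lie lattices}

\begin{proof}[Proof of Theorem~\ref{thm:FE}]
Take $\lambda$ to define a natural grading, so that $\wt(\lambda)=b$. For almost all $p$, the Lie ring $L_{\Z_p}$ is graded by $\lambda$ and is generated by its part $V$ of degree one. Both $L_{\Z_p}$ and $pL_{\Z_p}$ are Lie subrings. So for $g\in\G(\Q_p)$,
\begin{align*}
gL_{\Z_p}\subseteq pL_{\Z_p}&\iff gV\subseteq pL_{\Z_p}\iff g\lambda(p)^{-1}V\subseteq L_{\Z_p}\\
&\iff g\lambda(p)^{-1}L_{\Z_p}\subseteq L_{\Z_p}.
\end{align*}
Thus the domain of integration for $Z^\flat$ is the right translate by $\lambda(p)$ of the domain for $Z$. This translation multiplies $|\det|^s$ by $p^{-bs}$. It multiplies left Haar measure by
\[
|\det\operatorname{Ad}\lambda(p)|^{-1}=p^{\sum_j j\dim\Der_j}.
\]
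Hence $Z^\flat_{\Z_p}(p^{-s})=p^{a-u-bs}Z_{\Z_p}(p^{-s})$, and Theorem~\ref{thm:rec} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Grade $L_\Q=\mathfrak L_1\oplus\mathfrak L_2$ with $\mathfrak L_2=[L_\Q,L_\Q]$. Then $\Der_1=\Hom(\mathfrak L_1,\mathfrak L_2)$, and $\Der_j=0$ for $j\ne0,1$. This gives the first claim.

For $\Gamma_{t^m}$, \cite[Thm.~1.10]{BKO} states that the automorphism group is the connected group
\begin{equation}\label{eq:aut}
\mathbf B_2\ltimes\big(\SL_2(K[t]/(t^m))\ltimes(K[t]/(t^m))^4\big)
\end{equation}
over each field $K\supseteq\Q$, where $\mathbf B_2$ is a Borel subgroup of $\GL_2$. So $r_p=3$ and $u=1+(3m-2)+4m$, while $d'(d-d')=4m$.
\end{proof}

\section{The degree of the local pro-isomorphic zeta functions}\label{sec:deg}

Let $p$ be good and put $w_p=\wt(L_{\Q_p})$. Maximal split tori are conjugate, so $w_p$ is the least weight of a positive cocharacter of $\mathbf S$. Let $\kappa_p\ge1$ be the number of positive cocharacters of $\mathbf S$ of weight $w_p$. A cocharacter is determined by its weights on $L$, so $\kappa_p\le\wt(L_\Q)^{\operatorname{rk}L}$. In particular, $\kappa_p$ is bounded independently of $p$.

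We use the Iwasawa decomposition
\begin{equation}\label{eq:iw}
\G(F)=\coprod_\xi\mathbf N(F)\,\xi(\pi)\,\G(\OO),
\end{equation}
in which $\xi$ runs through the cocharacters of $\mathbf T$ fixed by the $f$th power of Frobenius.

\subsection{The expansion at infinity}

\begin{lemma}\label{lem:upper}
The rational function $Z_{\Z_p}(Y)$ has degree at most $-w_p$.
\end{lemma}

\begin{proof}
Let $e$ be the order of Frobenius on the cocharacters of $\mathbf T$, and let $f>0$ satisfy $f\equiv-1\bmod e$. Then the $\xi$ in \eqref{eq:iw} are the cocharacters of $\mathbf S$.

Suppose that $M=x\xi(\pi)L_\OO\subseteq\pi L_\OO$ with $x\in\mathbf N(F)$. The eigenvalues of $x\xi(\pi)$ are those of $\xi(\pi)$, and they have valuation at least $1$. So $\xi$ is positive, and $M$ has colength $\wt(\xi)\ge w_p$.

Thus for $j<w_p$ the coefficient of $Y^j$ in $P^\flat(f,Y)$ vanishes for all such $f$. Being an exponential sum, it also vanishes at $f=-1$. By \eqref{eq:rec}, the function $P(1,Y^{-1})=p^DP^\flat(-1,Y)$ vanishes to order at least $w_p$ at $Y=0$.
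\end{proof}

The series on the right in the next lemma is in the spirit of Evseev's reduced zeta functions~\cite{Ev}. Let $\mathcal C$ be the set of cocharacters of $\mathbf S$ whose weights on $L$ are all non-negative.

\begin{lemma}\label{lem:cong}
Coefficientwise, $Z_{\Z_p}(Y)\equiv\sum_{\xi\in\mathcal C}Y^{\wt(\xi)}\pmod{p-1}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:denef} we may replace $\Z_p$ by $\OO=\F_p[[\pi]]$. The lattices of colength $j$ counted over the rings $\F_q[[\pi]]$ form a subset $\mathcal X_j$ of the $\overline\F_p$-points of a Grassmannian. Its Frobenius-fixed members are exactly the lattices counted over $\OO$. Indeed, the obstruction to descent is a $\G$-torsor over $\OO$, and such a torsor is trivial by Lang's theorem and Hensel's lemma.

The split torus $\mathbf S\times\Gm$ acts on the Grassmannian, the second factor by scaling $\pi$, and it preserves $\mathcal X_j$. The orbit of an $\F_p$-point is isomorphic to a split torus. So it has $(p-1)^i$ rational points, where $i$ is its dimension. Modulo $p-1$, only the fixed points count.

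Each lattice $\xi(\pi)L_\OO$ is fixed. Conversely, suppose that $M=x\xi(\pi)L_\OO$ is fixed, with $x\in\mathbf N(F)$. Then $M'=\xi(\pi)^{-1}M$ is invariant under scaling $\pi$, so it is spanned by vectors $\pi^iy$ with $0\ne y\in L_{\F_p}$. Also $M'=x'L_\OO$ with $x'\in\mathbf N(F)$.

Choose a basis of $L_{\F_p}$ in which $\mathbf N$ is upper unitriangular. The last non-zero coordinate of any non-zero vector of $x'L_\OO$ is integral, so $i\ge0$ for all the spanning vectors. Hence $M'\subseteq L_\OO$, and $\det x'=1$ forces equality. So the fixed lattices contained in $L_\OO$ are the $\xi(\pi)L_\OO$ with $\xi\in\mathcal C$, and these are distinct.
\end{proof}

\begin{proposition}\label{pro:lead}
The expansion of $Z_{\Z_p}(Y)$ at infinity is $c_pY^{-w_p}+O(Y^{-w_p-1})$, where $c_p\in\Z[1/p]$ and $c_p\equiv(-1)^{r_p}\kappa_p\pmod{p-1}$.
\end{proposition}

\begin{proof}
The set $\mathcal C$ consists of the lattice points of a pointed rational cone of dimension $r_p$. The interior lattice points are the positive cocharacters. By Stanley's reciprocity theorem~\cite{St}, the rational function $\sum_{\xi\in\mathcal C}Y^{\wt(\xi)}$ expands at infinity as
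\[
(-1)^{r_p}\sum_{\xi\text{ positive}}Y^{-\wt(\xi)}.
\]
The two sides of Lemma~\ref{lem:cong} have a common denominator $Q$ that is a product of factors $1-p^iY^j$ with $i\in\Z$ and $j\ge1$. Their numerators then lie in $\Z[1/p][Y]$ and are congruent modulo $p-1$. Since $1/Q\in\Z[1/p][[Y^{-1}]]$, the two expansions at infinity are congruent too. Now use Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Since $\kappa_p$ is positive and bounded, $c_p\ne0$ for all large $p$.
\end{proof}

\subsection{The conjecture of Berman, Klopsch and Onn}

\begin{example}\label{exa:quat}
Let $\mathbb H$ be the algebra of Hamilton quaternions over $\Q$. Let $P_1,P_2,P_3$ be copies of the space of pure quaternions, and write $y_{(j)}$ for the copy of $y$ in $P_j$. On $\mathfrak L=\mathbb H\oplus\Q e\oplus P_1\oplus P_2\oplus P_3$ define
\[
[x,x']=(\bar xx'-\bar x'x)_{(3)}\quad(x,x'\in\mathbb H),\qquad [e,y_{(1)}]=y_{(2)},\qquad[e,y_{(2)}]=y_{(3)},
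\]
and let all other brackets between the summands be zero. This is a central product of two Lie algebras, of dimension $14$ and class three. The standard basis spans a Lie lattice $L$. It is graded by giving $\mathbb H$, $e$, $P_j$ the degrees $2$, $1$, $j+1$.

For odd $p$ we have $\mathbb H_{\Q_p}\cong\Mat_2(\Q_p)$. Left multiplication by $\operatorname{diag}(\tau,\tau^2)$ scales $\bar xx'$ by $\tau^3$. So there is a grading over $\Q_p$ with degrees $1,1,2,2$ on $\mathbb H_{\Q_p}$, degree $1$ on $e$ and degree $j$ on $P_j$. Hence $w_p\le25$.

Now take any grading of $\mathfrak L$ over $\Q$. The ideals $\gamma_3=P_3$ and $\gamma_2=P_2\oplus P_3$ are graded, and so is the second centre $\mathfrak Z=\mathbb H\oplus\gamma_2$. The bracket induces a graded map $\mathbb H\times\mathbb H\to P_3$, where $\mathbb H$ is identified with $\mathfrak Z/\gamma_2$. Let $x_1,\dots,x_4$ be a homogeneous basis of $\mathbb H$, with degrees $d_1,\dots,d_4$.

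As $\mathbb H$ is a division algebra, $[x_i,x]=0$ only for $x\in\Q x_i$. So for each $i$, the three elements $[x_i,x_j]$ with $j\ne i$ form a basis of $P_3$. The degrees of $P_3$ therefore add up to $2d_i+\sum_jd_j$, for every $i$. It follows that all $d_i$ are equal and that $P_3$ has degree $2d_1$. Since $P_3=\gamma_3$, we have $2d_1\ge3$, and so $d_1\ge2$. The spaces $\mathfrak L/\mathfrak Z$, $\mathfrak Z/\gamma_2$, $\gamma_2/\gamma_3$, $\gamma_3$ thus contribute at least $4$, $8$, $6$, $12$ to the weight. Hence
\[
\wt(L)\ge\wt(L_\Q)\ge30>25\ge w_p.
\]
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Example~\ref{exa:quat} and Theorem~\ref{thm:deg} give the counterexample. Every grading has weight at least $\sum_i\dim\gamma_i$, with equality for a natural one. So (C1) holds in the naturally graded case.

Let $\mathbf T_0$ be a maximal torus of $\G$ over $\Q$, and let $w_0$ be the least weight of a positive cocharacter of $\mathbf T_0$ over $\overline\Q$. Then $w_0\le w_p\le\wt(L_\Q)$ for all $p$. So (C1) holds whenever some positive cocharacter of weight $w_0$ is defined over $\Q$, and in particular if $\mathbf T_0$ is split.

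Now assume the hypothesis of (C2). We may discard those $W_i$ that serve only finitely many primes; the others satisfy $W_i(X,0)=1$. The functional equation then shows that $Z_{\Z_p}(Y)$ has leading term $\pm p^{-a(p)}Y^{-b(p)}$ at infinity, for almost all $p$. By Proposition~\ref{pro:lead}, $b(p)=w_p$ and $\kappa_p\equiv\pm1\pmod{p-1}$. Thus $\kappa_p=1$ for large $p$.

Choose such a $p$ that splits $\mathbf T_0$. We find that $\mathbf T_0$ has exactly one positive cocharacter of weight $w_0$. It is Galois invariant, hence defined over $\Q$. Therefore $b(p)=w_p=\wt(L_\Q)$ for almost all $p$.
\end{proof}

\begin{remark}\label{rem:lattice}
Let $L$ have basis $e_1,\dots,e_5$, with non-zero brackets
\[
[e_1,e_2]=e_3,\qquad[e_1,e_3]=2e_4,\qquad[e_1,e_5]=e_4.
\]
It is graded by the degrees $1,1,2,3,2$. Replacing $e_5$ by the central element $2e_5-e_3$ shows that $L_\Q$ is naturally graded, of weight $8$. A grading of $L$ of weight $8$ would have $L_3=\Z e_4$ and $L_2\oplus L_3=\Z e_3+\Z e_4$. Then $L_1$ would contain lifts of $e_1$ and $e_5$, whose bracket is an odd multiple of $e_4$ and so is not in $L_2$. Hence $\wt(L)=9$, although Theorem~\ref{thm:FE} holds with $b=8$.
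\end{remark}

\section{The abscissa of convergence for the groups $\Gamma_{t^m}$}\label{sec:abs}

From now on $m\ge4$, and $L$ is given by \eqref{eq:L}. Put
\[
A=\tfrac12(11m^2-15m+2),\qquad B=m^2+m-3,\qquad\text{so that}\qquad\alpha_m=(A+1)/B.
\]

\subsection{Lattices over a truncated polynomial ring}
Let $R=\OO[t]/(t^m)$ and $R_F=F[t]/(t^m)$. Identify $x_i$ with $(t^{i-1},0)\in R^2$ and $y_j$ with $(0,t^{m-j})$. Then $L_\OO=R^2\oplus\OO z_1\oplus\OO z_2$. The $z_1$- and $z_2$-coordinates of $[w,w']$ are the coefficients of $t^{m-1}$ and $t^{m-2}$ in $\det(w,w')$.

For $a,\delta\in F^\times$ and $c\in F$, consider the maps
\begin{equation}\label{eq:maps}
w(t)\mapsto g\cdot w(\phi),\qquad \phi=\frac{at}{1+ct},\quad g\in\GL_2(R_F),\quad\det g=\delta(1+ct)^{m-3}.
\end{equation}
Such a map changes a determinant $t^j$ into $\delta a^jt^j(1+ct)^{m-3-j}$. For $j\le m-3$ this is a polynomial of degree at most $m-3$. So \eqref{eq:maps} extends to an automorphism of $L_F$ with
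\[
z_1\mapsto\delta a^{m-1}z_1,\qquad z_2\mapsto\delta a^{m-2}(z_2-cz_1).
\]
Together with the maps $1+\psi$, for $\psi\in\Hom(R_F^2,Fz_1+Fz_2)$, these automorphisms form an algebraic group of dimension $7m+3$. By \eqref{eq:aut} this is the full automorphism group in characteristic zero. It therefore also equals $\G$ in large characteristic.

The image of $R^2$ under \eqref{eq:maps} is $\Lambda=gR_\phi^2$, where $R_\phi=\OO[\phi]$. We say that $\Lambda$ has \emph{type} $(n,k)=(v(\delta),v(a))$. The lattice $[\Lambda,\Lambda]$ determines $n$, $k$ and the class of $c$ modulo $\pi^k\OO$. Composing with automorphisms of $L_\OO$, we may take $\delta=\pi^n$, $a=\pi^k$ and any prescribed representative $c$ of that class.

Suppose that $\Lambda\subseteq R^2$. Then $\Lambda$ has colength $mn+m(m-1)k$, and $[\Lambda,\Lambda]$ has colength $\ell=2n+(2m-3)k$ in the centre. The lattices $M\subseteq L_\OO$ in the orbit that project onto $\Lambda$ correspond to the homomorphisms $\Lambda\to(\OO z_1+\OO z_2)/[\Lambda,\Lambda]$. There are $q^{2m\ell}$ of them. Let $N(n,k)$ be the number of $\Lambda\subseteq R^2$ of type $(n,k)$. Then
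\begin{equation}\label{eq:sum}
Z_\OO(Y)=\sum_{n,k}N(n,k)\,q^{4mn+2m(2m-3)k}\,Y^{(m+2)n+Bk}.
\end{equation}
For $\OO=\Z_p$ and $Y=p^{-s}$ this equals $\zeta^\wedge_{\Gamma_{t^m},p}(s)$, for every prime $p$.

Put $\mu=\lfloor(m-1)/2\rfloor$. The next lemma holds for any residue field.

\begin{lemma}\label{lem:con}
Let $\Lambda=gR_\phi^2\subseteq R^2$ have type $(n,k)$.
\begin{enumerate}
\item We have $n\ge0$ and $n+(m-3)v(c)\ge0$.
\item If $k\le0$, then $a^{m-1}g(0)$ and $c^\mu g(0)$ are integral. In particular, $n\ge2(m-1)|k|$ and $n+2\mu\,v(c)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g\,\OO[t,\phi]\subseteq\Mat_2(R)$. So $\det g$ is integral, which gives (1). The ring $\OO[t,\phi]$ contains $\phi^{m-1}=a^{m-1}t^{m-1}$. If $k\le0$, it also contains $t-a^{-1}\phi=ct^2/(1+ct)$, and hence $c^\mu t^{m-1}$. Since $\det g(0)=\delta$, part (2) follows.
\end{proof}

\subsection{Bounding the coefficients}
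Additive Haar measures are normalised so that $R$ and $\Mat_2(R)$ have volume $1$.

\begin{lemma}\label{lem:dens}
For measurable $\Omega\subseteq R_F$, we have $\vol\{g\in\Mat_2(R)\mid\det g\in\Omega\}\le2^m\vol\Omega$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of the additive group $R$, and let $I_\chi$ be the largest ideal in its kernel. Then $\int_{R^2}\chi(xy)\,dx\,dy=|R:I_\chi|^{-1}$. So the distribution of $\det g$ has Fourier coefficient $|R:I_\chi|^{-2}$ at $\chi$. At most $|R:I|$ characters have $I_\chi=I$. It therefore suffices to prove that $\sum_I|R:I|^{-1}\le2^m$, where $I$ runs through the open ideals.

Put $I_j=I\cap t^jR$, and let $\pi^{e_j}\OO$ be the set of coefficients of $t^j$ in elements of $I_j$. Then $e_0\ge\dots\ge e_{m-1}\ge0$ and $|R:I|=q^{\sum e_j}$. The ideal $I_j$ is generated by $I_{j+1}$ and an element $\pi^{e_j}t^j+y$. Here $y$ matters only in the finite module $t^{j+1}R/I_{j+1}$, and in this module $ty=-\pi^{e_j}t^{j+1}$ is prescribed. The kernel of $t$ on this module has the same size as the cokernel, namely $q^{e_{j+1}}$.

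So at most $q^{e_1+\dots+e_{m-1}}$ ideals have given exponents. The sum is thus at most $\sum_{(e_j)}q^{-e_0}=(1-q^{-1})^{-m}\le2^m$.
\end{proof}

\begin{proposition}\label{pro:bound}
The terms of \eqref{eq:sum} with $(n,k)=(0,0)$ and $(0,1)$ are $1$ and $q^AY^B$. In general, the coefficient of the term $(n,k)$ is at most $2^{m+1}q^{5mn+Ak+i}$, where $i=n$ if $k>0$, and $i=\lfloor n/2\rfloor$ if $k\le0$.
\end{proposition}

\begin{proof}
Assume that $N(n,k)\neq0$. By Lemma~\ref{lem:con}, at most $q^{k+i}$ classes of $c$ occur. Fix $c$, and put $V=\vol R_\phi=q^{-km(m-1)/2}$.

The lattices $\Lambda$ with this $c$ give disjoint cosets $g\GL_2(R_\phi)\subseteq\Mat_2(R)$. Each has volume $q^{-2mn}(1-q^{-1})(1-q^{-2})V^4$. Their determinants lie in $\pi^n(1+ct)^{m-3}R_\phi^\times$, a set of volume $q^{-mn}(1-q^{-1})V$. By Lemma~\ref{lem:dens} there are at most $2^{m+1}q^{mn}V^{-3}$ such cosets. The bound follows, because
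\[
A=1+\tfrac32m(m-1)+2m(2m-3).
\]

If $n=0$ and $k\in\{0,1\}$, then $c\in\OO$, and exactly $q^k$ classes occur. For each of them $R_\phi\subseteq R$, and the admissible $g$ form one coset of $\SL_2(R)$. So each class gives $|\SL_2(R):\SL_2(R_\phi)|=V^{-3}$ lattices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Put
\[
\beta=(m+2)\alpha_m-5m=\frac{m^3-3m^2+4m+8}{2B}.
\]
The inequality $\beta\ge7/6$ is equivalent to $3m^3-16m^2+5m+45\ge0$, which holds for all $m\ge4$. At $s=\alpha_m$, the term $(n,k)$ of \eqref{eq:sum} is at most $2^{m+1}p^{E}$, where $E=-\beta n-k+i$. For the non-zero terms we have
\[
E\le\begin{cases}-n/6-k&\text{if }k>0,\\-7n/6+\lfloor n/2\rfloor&\text{if }k=0,\\-n/2&\text{if }k<0.\end{cases}
\]
In the last case we used $n\ge6|k|$, from Lemma~\ref{lem:con}. So for $(n,k)\ne(0,0),(0,1)$, both $E\le-7/6$ and $E\le-(n+|k|)/6$.

Lowering $s$ by $\epsilon=1/(84B)$ raises $E$ by at most $\epsilon B(n+|k|)\le|E|/14$. Therefore
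\[
\zeta^\wedge_{\Gamma_{t^m},p}(s)=1+p^{A-Bs}+O_m(p^{-13/12})
\]
uniformly for $\operatorname{Re}s\ge\alpha_m-\epsilon$. It follows that $\zeta^\wedge_{\Gamma_{t^m}}(s)=\zeta(Bs-A)H(s)$, where $H$ is an absolutely convergent Euler product for $\operatorname{Re}s>\alpha_m-\epsilon$. Its factors are positive at $\alpha_m$, so $H(\alpha_m)>0$. The asymptotic formula follows from the Wiener--Ikehara theorem.
\end{proof}

\section{Non-uniformity for the groups $\Gamma_{t^m}$}\label{sec:non}

Let $m\ge5$. Put $n=m$ if $m\in\{5,6\}$, and $n=m+1$ if $m\ge7$. We study a single coefficient of the zeta function.

Since $B\equiv-1\pmod{m+2}$, a type $(n',k)$ contributes to $Y^{(m+2)n}$ only if $m+2$ divides $k$. By Lemma~\ref{lem:con}, its exponent $(m+2)n'+Bk$ is at least $B|k|$. As $B>n$, only $k=0$ can occur. Hence
\begin{equation}\label{eq:coef}
a^\wedge_{p^{(m+2)n}}(\Gamma_{t^m})=p^{4mn}N(n,0).
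\end{equation}

\subsection{A torus action}
For algebraically closed fields $K$ and $\OO=K[[\pi]]$, let $\mathcal X(K)$ be the set of lattices $\Lambda\subseteq R^2$ of type $(n,0)$. Since $n<4\mu$, Lemma~\ref{lem:con} lets us take $a=1$ and $c=\gamma/\pi$, with a unique $\gamma\in K$.

The conditions $gR_\phi^2\subseteq R^2$ and $\det g\in\pi^n(1+ct)^{m-3}R_\phi^\times$ depend only on $\gamma$ and on $g$ modulo a fixed power of $\pi$. So does the lattice $gR_\phi^2$. Hence $\mathcal X$ is a constructible subset of a Grassmannian over $\Z$. By Proposition~\ref{pro:denef} and the descent argument of Lemma~\ref{lem:cong}, the number $N(n,0)$ in \eqref{eq:coef} equals $|\mathcal X(\F_p)|$ for almost all $p$.

The torus $\mathbf D=\Gm^3$ acts on $\mathcal X$ by scaling the first coordinate of $R^2$, the variable $t$, and $\pi$. Consider coprime $e,e'\ge1$ and $n_1,n_2\ge0$ with $n_1+n_2=n$. Put
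\[
y=t^{e'}\pi^{-e},\qquad l=\lfloor(m-1)/e'\rfloor,\qquad d_i=\min\{l,\lfloor n_i/e\rfloor\}.
\]
Let $C=C(e,e',n_1)$ be the variety of pairs of polynomials $(F_1,F_2)$ such that
\[
F_i(0)=1,\qquad\deg F_i\le d_i,\qquad F_1F_2\equiv1\bmod y^{l+1}.
\]
It maps to $\mathcal X$ by $(F_1,F_2)\mapsto\pi^{n_1}F_1(y)R\oplus\pi^{n_2}F_2(y)R$. Put $C^*=C\smallsetminus\{(1,1)\}$. Only finitely many $C^*$ are non-empty.

\begin{lemma}\label{lem:orbits}
Over $K=\overline\Q$, the fixed points of $\mathbf D$ are the $n+1$ lattices $\pi^{n_1}R\oplus\pi^{n_2}R$. The $C^*$ inject into $\mathcal X$ with disjoint images, and these images are unions of one-dimensional orbits. There are only finitely many other one-dimensional orbits.
\end{lemma}

\begin{proof}
Let $\Lambda$ be stabilised by a two-dimensional subtorus $\mathbf D'$. Then $R_\phi$ is $\mathbf D'$-stable. By Nakayama's lemma, $\Lambda$ has an $R_\phi$-basis of $\mathbf D'$-eigenvectors, and the powers of $\pi$ in them can be taken to be bounded.

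\smallskip
\emph{Case 1: $\mathbf D'$ does not contain the first factor of $\mathbf D$.}
Then $\mathbf D'$ surjects onto the last two factors. So $\gamma=0$, and each entry of a basis matrix $g$ of eigenvectors is a scalar multiple of a monomial $\pi^it^j$.

If all four entries are non-zero, then $g_{11}g_{22}$ and $g_{12}g_{21}$ have the same exponents. As $\det g(0)\ne0$, no entry involves $t$, and a column operation produces a basis of eigenvectors with a zero entry. When at most three entries are non-zero, scaling the two columns and the first row makes their scalars equal to $1$. So this case gives finitely many orbits.

\smallskip
\emph{Case 2: $\mathbf D'$ contains the first factor.}
Now $\Lambda=f_1R_\phi\oplus f_2R_\phi$. The $f_i$ can be taken homogeneous for a grading $\deg t=e$, $\deg\pi=e'$, where $e,e'$ are coprime integers, and $f_i(0)\neq0$. If $\gamma\ne0$, then $e=e'$.

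If $ee'\le0$, then each $f_i$ is a power of $\pi$ times a unit of $R$, and $\Lambda$ is one of the listed fixed points. Otherwise we may assume that $e,e'\ge1$, and write $f_i=\pi^{n_i}F_i(y)$ with $F_i\in K[y]/(y^{l+1})$ and $F_i(0)=1$. Homogeneous units of $R_\phi$ are constant. So $F_1,F_2$ are determined by $\Lambda$, and
\[
F_1F_2\equiv(1+\gamma y)^{m-3}\bmod y^{l+1}.
\]

Suppose that $\gamma=0$. The condition $f_i\in R$ says that $\deg F_i\le d_i$, so we obtain exactly the points of $C$. A point of $C^*$ is moved by scaling $y$. Its stabiliser therefore has dimension two, and determines $(e,e')$. This proves the claims about the $C^*$. It also shows that there are no further fixed points, since a fixed point has $\gamma=0$ and belongs to Case~2.

Suppose that $\gamma\ne0$, and scale it to $1$. Then $y=t/\pi$ and $\phi=\pi y/(1+y)$. Lemma~\ref{lem:con} gives $n_i\ge\mu$, and hence $n_i\le n-\mu\le m-2$. The condition $f_i\phi^j\in R$ says that the coefficient of $y^\nu$ in $F_i(1+y)^{-j}$ vanishes for $n_i<\nu\le m-1-j$. Taking $j=0$ shows that $F_i$ is a polynomial of degree at most $n_i$.

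For a polynomial $P$ of degree at most $n_i$, the coefficient of $y^{n_i+1}$ in $P/(1+y)$ is $\pm P(-1)$. Induction on $j\le m-2-n_i$ therefore gives
\[
F_i=(1+y)^{m-2-n_i}P_i,\qquad\deg P_i\le2n_i-m+2.
\]
Thus $P_1P_2\equiv(1+y)^{n-m+1}\bmod y^m$, while $\deg P_1P_2\le2(n-m)+4<m$. The congruence is therefore an equality of polynomials, and it has finitely many solutions.
\end{proof}

Let $\mathbb PC$ be the quotient of $C^*$ by the scaling of $y$. The smoothness argument in the next proof also appears in work on short intervals in function fields; compare~\cite{Sa}.

\begin{lemma}\label{lem:curves}
Over $\Q$, each $\mathbb PC$ is a quotient of a smooth projective variety by a finite group. Moreover:
\begin{enumerate}
\item if $m\ge7$, then $H^1(\mathbb PC(1,1,3))\ne0$;
\item if $m\in\{5,6\}$, then the Galois action on $H^0(\mathbb PC(1,1,m-3))$ is non-trivial.
\end{enumerate}
\end{lemma}

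\begin{proof}
Write $F_1=\prod_{i\le d_1}(1-x_iy)$ and $F_2=\prod_{d_1<i\le d_1+d_2}(1-x_iy)$. Then $\mathbb PC=\Sigma/(S_{d_1}\times S_{d_2})$, where $\Sigma\subseteq\mathbb P^{d_1+d_2-1}$ is cut out by the power sums $p_1,\dots,p_l$.

At a point of $\Sigma$, the coordinates take more than $l$ distinct non-zero values. Otherwise the Vandermonde determinant would force their multiplicities to vanish. Hence the Jacobian matrix $(jx_i^{j-1})$ has rank $l$, and $\Sigma$ is empty or a smooth complete intersection.

(1) Here $l=m-1$ and $(d_1,d_2)=(3,m-2)$. So $\Sigma\subseteq\mathbb P^m$ is a smooth connected curve. Put
\[
P=(x_1+x_2+x_3)^{m-7}\prod_{i<j\le3}(x_i-x_j)\prod_{4\le i<j}(x_i-x_j).
\]
Its degree is $\binom m2-(m+1)$. So, with $\Omega$ the standard twisted top form on $\mathbb P^m$, the residue of $P\Omega/(p_1\cdots p_{m-1})$ is a regular differential on $\Sigma$. It is invariant under $S_3\times S_{m-2}$, because $P$ and $\Omega$ both transform by the sign character.

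If a linear factor of $P$ vanished on $\Sigma$, then by $S_{m+1}$-symmetry all coordinates would be equal on $\Sigma$, which is absurd. So the differential is non-zero, and $\mathbb PC$ has positive genus.

(2) Here $F_1F_2=1-\theta y^m$ with $\theta\ne0$. So $\mathbb PC$ is the set of subsets of size $m-3$ of the $m$th roots of unity, up to rotation. Let $\zeta$ be a primitive $m$th root of unity. For $m=5$, the conjugate sets $\{1,\zeta\}$ and $\{1,\zeta^2\}$ are not rotations of each other. For $m=6$, neither are $\{1,\zeta,\zeta^3\}$ and its complex conjugate.
\end{proof}

\subsection{Passing to Galois representations}
For a constructible set $X$ over $\Q$, let $\chi(X)=\sum_i(-1)^i[H^i_c(X_{\overline\Q},\Q_\ell)]$, defined by additivity in the Grothendieck ring of $\ell$-adic Galois representations. Put $\LL=\chi(\mathbb A^1)$. For almost all $p$, the trace of geometric Frobenius on $\chi(\mathcal X)$ is $|\mathcal X(\F_p)|$; see \cite{Se}. Call a class \emph{Tate over} a number field $E$ if its restriction to $\operatorname{Gal}(\overline\Q/E)$ is a Laurent polynomial in $\LL$.

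\begin{proof}[Proof of Theorem~\ref{thm:nonuni}]
Suppose that the zeta function is finitely uniform. By \eqref{eq:coef}, there are finitely many $Q_i\in\Q(X)$ such that $|\mathcal X(\F_p)|$ is one of the $Q_i(p)$ for almost all $p$. We keep only those that serve infinitely many primes. They take integer values at infinitely many integers, so they are polynomials.

Let $\mathcal G$ be the Zariski closure of the image of the Galois group, acting on the constituents of $\chi(\mathcal X)$ and on $\LL$. By Chebotarev's theorem, the product over $i$ of the characters of $\chi(\mathcal X)-Q_i(\LL)$ vanishes on $\mathcal G$. The identity component of $\mathcal G$ is irreducible, so one factor vanishes on it. By linear independence of characters, $\chi(\mathcal X)$ is Tate over some number field $E$. In the uniform case there is only one factor, and we may take $E=\Q$.

A variety with an action of a split torus can be stratified into pieces of the form (quotient torus)$\,\times\,$(variety with trivial action); see \cite[Prop.~4.10]{Th}. So the points of $\mathcal X$ whose orbits have dimension at least two contribute a multiple of $(\LL-1)^2$. Lemma~\ref{lem:orbits} now gives
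\begin{equation}\label{eq:chi}
\chi(\mathcal X)=n+1+(\LL-1)\chi(\mathcal Y)+(\LL-1)^2\eta
\end{equation}
for some class $\eta$. Here $\mathcal Y$ is the disjoint union of a finite scheme and the varieties $\mathbb PC$. By Lemma~\ref{lem:curves} and the Weil conjectures, $H^i(\mathcal Y)$ is pure of weight $i$.

Suppose that some irreducible constituent $\rho$ of $H^i(\mathcal Y)$, restricted to $E$, is not a power of $\LL$. For a class $\sigma$, put
\[
f_\sigma(x)=\sum_j(\text{multiplicity of }\rho\otimes\LL^j\text{ in }\sigma)\,x^j.
\]
As $\chi(\mathcal X)$ is Tate over $E$, equation \eqref{eq:chi} gives $f_{\chi(\mathcal Y)}+(x-1)f_\eta=0$. Hence $f_{\chi(\mathcal Y)}(1)=0$. But by purity the twists of $\rho$ occur only in degrees congruent to $i$ modulo $2$, so $(-1)^if_{\chi(\mathcal Y)}(1)>0$. This is a contradiction.

Hence all constituents of $H^*(\mathcal Y)$ over $E$ are powers of $\LL$. In particular, $H^1(\mathcal Y)=0$, and $\operatorname{Gal}(\overline\Q/E)$ acts trivially on $H^0(\mathcal Y)$. By Lemma~\ref{lem:curves}, the first statement is false for $m\ge7$, and the second is false for $m\in\{5,6\}$ and $E=\Q$.
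\end{proof}

\end{document}
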